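# The Dark Sequential $Z'$ Portal: Multi-Boson Channels and the Exclusion of a Narrow Mediator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reassess Majorana dark matter coupled to a sequential $Z'$ boson. The portal Lagrangian contains tree-level channels, with a fermion pair plus any number of $W$, $Z$ and Higgs bosons, which relic density and collider analyses omit. We sum them in closed form in the high-energy limit and find that they grow exponentially in $s/8\pi^2v^2$. The $Z'$ width then exceeds 10% of its mass above 3.3 TeV, and exceeds the mass itself above 5.6 TeV, which is below the current nominal LHC limit of 5.9 TeV. Combined with dilepton data, this excludes the portal for $\Gamma_{Z'}/M_{Z'}\le0.1$, for every dark matter mass and coupling. Arbitrary Higgs couplings of the $Z'$ do not alter the exclusion. The same channels lift the helicity suppression of dark matter annihilation. For universal gauge completions, which evade these effects, we derive a sum rule that gives $M_{Z'}\gtrsim6.5$–$8.9$ TeV independently of the invisible width.

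## 1 Introduction

The particle nature of Dark Matter (DM) is still unknown. Thermal relics remain attractive candidates because one interaction controls their abundance, their scattering off nuclei and their production at colliders. Spin-1 mediators are a standard way to explore this connection, and a Majorana fermion is among their least constrained realizations [1, 2].

Arcadi, Campos, Lindner, Masiero and Queiroz [3] studied the case in which the $Z'$ has the fermion couplings of the Standard Model (SM) $Z$. For three values of the dark coupling, they mapped the region where the relic density is compatible with direct detection and collider data. The leading constraint was the dilepton limit $M_{Z'}>4$ TeV, which weakens when the $Z'$ decays invisibly. That limit has since reached 5.5 TeV at ATLAS [4] and 5.9 TeV at CMS [5]. These updates move the boundary, but leave open both heavier mediators and the invisible-width loophole.

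All these analyses let the $Z'$ decay into two fermions only. Here we include the remaining leading tree-level channels of the same Lagrangian. We obtain an *upper* limit on $M_{Z'}$ which does not depend on the dark sector. For a narrow mediator it lies below the experimental lower limit, so no viable region is left.

Several ingredients are known:

- The sequential couplings do not respect $SU(2)_L$. Pérez-Victoria [6] pointed out that a gauge-invariant realization requires $W'$ and $\gamma'$ partners of similar mass.
- Unequal couplings within a doublet enhance longitudinal $W$ emission. This was noted for DM annihilation in [7] and for mono-$W$ searches in [8, 9]. For a gauge-invariant $Z'$, the decay $Z'\to Wf\bar f'$ is only logarithmically enhanced [10].
- Interactions that are not analytic in the Higgs doublet violate unitarity through multi-boson production near $4\pi v$ [11, 12].
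- Multi-Goldstone decay rates were summed in [13] for light vectors coupled to non-conserved currents. This is the closest precedent for our method.

To our knowledge, the all-multiplicity width and annihilation rate of the sequential portal, the resulting exclusion and the sum rule of section 4.2 are new.

The paper is arranged as follows. Section 2 defines the model and derives the new rates. Section 3 applies them to the observables. Section 4 combines the constraints and treats gauge completions, and section 5 concludes.

## 2 The Dark Sequential $Z'$ portal

With $M\equiv M_{Z'}$ and $g_Z=g/c_W$, the interactions of [3] are

$$
\mathcal L\supset Z'_\mu\left[g_\chi\,\bar\chi\gamma^\mu\gamma^5\chi+J^\mu\right],\qquad 
J^\mu=g_Z\sum_f\bar f\gamma^\mu\left(T^3P_L-s_W^2Q\right)f. \tag{2.1}
$$

There is no $Z'WW$ vertex and no other new particle. Using $Q=T^3+Y$, we split the current as

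$$
J_\mu=\kappa\,J^3_\mu-g_Zs_W^2\,J^Y_\mu,\qquad \kappa=g\,c_W, \tag{2.2}
$$

where $J^a_\mu=\sum\bar\psi_L\gamma_\mu T^a\psi_L$ runs over the twelve doublets, counting color. The couplings of the two members of each doublet thus differ by $\kappa$.

Decay and annihilation are both described by two dimensionless functions of $s=P^2$:

$$
\sum_X(2\pi)^4\delta^4(P-p_X)\langle0|J^\mu|X\rangle\langle X|J^\nu|0\rangle
=2s\left[\rho_T\left(-g^{\mu\nu}+\frac{P^\mu P^\nu}{s}\right)+\rho_L\frac{P^\mu P^\nu}{s}\right]. \tag{2.3}
$$

The visible width is $\Gamma_{\rm SM}=M\rho_T(M^2)$. We neglect fermion masses unless stated, and take $v=246.2$ GeV, $m_W=gv/2=80.4$ GeV and $s_W^2=0.231$. Two-fermion states give $\rho_L=0$ and the usual $\rho_T=\rho_0=0.030$. It is convenient to define

$$
\rho_\kappa=\frac{\kappa^2}{4\pi}=0.0261,\qquad y=\frac{s}{8\pi^2v^2}=\left(\frac{\sqrt s}{2.19\ {\rm TeV}}\right)^2. \tag{2.4}
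$$

### 2.1 Emission of one $W$ boson

We start with a calculation in unitary gauge that keeps the $W$ mass. For one doublet and one $W$ charge, the amplitude for $Z'\to f(p_1)\bar f'(p_2)W(k)$ is $a\mathcal M_1+b\mathcal M_2$. The two terms describe emission from the two fermion lines. The left-handed couplings $a$ and $b$ obey $|a-b|=\kappa$.

Let $\|\cdot\|^2$ denote the integrated rate in units of $M/24\pi$. Set $A=\|\mathcal M_1\|^2=\|\mathcal M_2\|^2$ and $C=\|\mathcal M_1+\mathcal M_2\|^2$. Then

$$
\|a\mathcal M_1+b\mathcal M_2\|^2=\frac{(a+b)^2}{4}\,C+\frac{\kappa^2}{4}(4A-C)\ \ge\ \frac{\kappa^2}{4}(4A-C). \tag{2.5}
$$

To find $A$, let $q=p_1+k$, $x=q^2/M^2$, $\mu=m_W^2/M^2$ and $r=\mu/x$. The integral over the decay products of the virtual fermion is

$$
\frac{g^2}{2}\int d\Phi_2\;\gamma^\alpha\not{p}_1\gamma^\beta\left(-g_{\alpha\beta}+\frac{k_\alpha k_\beta}{m_W^2}\right)=\frac{g^2}{32\pi}(1-r)^2\left(2+\frac1r\right)\not{q}.
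$$

Producing that fermion gives a factor $w(x)=(1-x)^2(1+x/2)$ relative to the massless two-body rate. Hence

$$
A=\frac{g^2}{32\pi^2}\int_\mu^1\frac{dx}{x}\left(\frac1{2r}-\frac{3r}{2}+r^2\right)w(x)\ \ge\ \frac{g^2}{32\pi^2}\left(\frac{3}{16\mu}-2\right), \tag{2.6}
$$

where we used $0\le w\le1$ and $\int_0^1w\,dx=3/8$.

The sum $\mathcal M_1+\mathcal M_2$ describes emission of a massive vector from a conserved current. With $x_i=(p_i+k)^2/M^2$, its rate is [14]

$$
C=\frac{g^2}{16\pi^2}\int dx_1dx_2\left[\frac{(1+\mu-x_1)^2+(1+\mu-x_2)^2}{x_1x_2}-\frac{\mu}{x_1^2}-\frac{\mu}{x_2^2}\right].
$$

The integration region is $x_1x_2\ge\mu$, $x_1+x_2\le1+\mu$. There $\mu\le x_i\le1$, so the bracket is at most $2/x_1x_2$ and $C\le(g^2/16\pi^2)\ln^2\mu$.

Summing over twelve doublets and two charges gives

$$
\frac{\Gamma(Z'\to Wf\bar f')}{M}\ \ge\ \rho_\kappa\,\frac{g^2}{16\pi^2}\left[\frac{3M^2}{8m_W^2}-\ln^2\frac{M^2}{m_W^2}-4\right]. \tag{2.7}
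$$

The leading term is $\tfrac34\rho_\kappa y$. It is of order one relative to the two-body rate at a few TeV, so higher multiplicities must be included.

### 2.2 Emission of any number of bosons

The first term of eq. (2.2) is the unitary-gauge form of

$$
\kappa\,O^aJ^a_\mu,\qquad O^a=-\frac{H^\dagger\sigma^aH}{H^\dagger H}. \tag{2.8}
$$

This rewriting adds nothing to the model. By the equivalence theorem [15], the leading high-energy amplitudes for longitudinal $W$ and $Z$ bosons are those of the Goldstone fields in $H$.

We therefore switch off the SM gauge, Yukawa and quartic couplings at fixed $v$ and $\kappa$, and call this the high-energy limit. At each multiplicity, the corrections are suppressed by $m_{W,Z,h,t}^2/s$, up to logarithms.

In this limit $H$ consists of four free massless scalars. The current produces a fermion pair and $n\ge1$ scalars through a single vertex, the $n$-th Taylor coefficient of $O^a$. Regard $O^a$ as a function on $\mathbb R^4$, with radius $R=1+h/v$. The sum over scalar species, including the factor for identical particles, is $c_n/v^{2n}$, where

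$$
c_n=\frac1{n!}\sum_{a,\,i_1,\dots,i_n}\left(\partial_{i_1}\cdots\partial_{i_n}O^a\right)^2\Big|_{R=1}. \tag{2.9}
$$

The sum over fermions gives $12\,{\rm Tr}\,T^aT^b=6\delta^{ab}$.

**Vertex factors.** Each $O^a$ is a spherical harmonic of degree two, and $\sum_aO^aO^a=1$. The functions $f_j^a=O^a/R^{2j}$ therefore satisfy

$$
\nabla^2f_0=-8f_1,\qquad\nabla^2f_1=-8f_2,\qquad\nabla^2f_2=0 .
$$

For $i,j\in\{0,1,2\}$, write the fully contracted product of $n$-th derivatives as

$$
\sum_a\partial^nf_i^a\cdot\partial^nf_j^a=A^{(n)}_{ij}R^{-2k},\qquad k=n+i+j .
$$

This holds for $n=0$ with $A^{(0)}_{ij}=1$. Applying the Laplacian and using $\nabla^2R^{-2k}=4k(k-1)R^{-2k-2}$ shows by induction that it holds for all $n$, with

$$
A^{(n+1)}_{ij}=2k(k-1)A^{(n)}_{ij}+4A^{(n)}_{i+1,j}+4A^{(n)}_{i,j+1}. \tag{2.10}
$$

Entries with an index equal to 3 are zero. The first steps give $A^{(1)}_{00}=A^{(1)}_{01}=8$ and $A^{(2)}_{00}=64$.

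For $k\ge2$, set $A^{(n)}_{ij}=2^n(k-1)!\,(k-2)!\,a_{ij}(n)$. The recursion becomes

$$
a_{ij}(n+1)=a_{ij}(n)+2a_{i+1,j}(n)+2a_{i,j+1}(n).
$$

Substitution verifies that the solution with these initial values is

$$
a_{22}=\frac1{12},\quad a_{12}=\frac{n+3}{6},\quad a_{02}=\frac{(n+2)(n+3)}{6},\quad a_{11}=\frac{n^2+5n+3}{3},
$$

$$
a_{01}=\frac{n(n+1)(n+5)}{3},\qquad a_{00}=\frac{(n-1)n(n+1)(n+6)}{3}.
$$

Since $c_n=A^{(n)}_{00}/n!$, we find

$$
c_1=8,\qquad c_n=\frac{2^n(n-1)!\,(n+1)(n+6)}{3}\quad(n\ge2). \tag{2.11}
$$

**Phase space.** Let $N=n+2$. We need

$$
I^{\mu\nu}=\int d\Phi_N\;2\left(p_1^\mu p_2^\nu+p_2^\mu p_1^\nu-g^{\mu\nu}p_1\cdot p_2\right).
$$

The antisymmetric part of the fermion trace integrates to zero. The massless phase-space volume is

$$
\Phi_{n+2}=\frac{1}{8\pi}\,\frac{(s/16\pi^2)^n}{n!\,(n+1)!}.
$$

Apply the transform $\int d^4P\,e^{-\xi\cdot P}/(2\pi)^4$, with $\xi$ future timelike. Each particle contributes $1/4\pi^2\xi^2$, and each momentum in the numerator a further $2\xi^\mu/\xi^2$. Thus $\Phi_N\to(4\pi^2\xi^2)^{-N}$ and

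$$
I^{\mu\nu}\to\frac{8}{(4\pi^2)^N}\frac{2\xi^\mu\xi^\nu-g^{\mu\nu}\xi^2}{(\xi^2)^{N+2}}
=\frac{8}{(4\pi^2)^N}\left[\frac{\partial^\mu\partial^\nu(\xi^2)^{-N}}{2N(N+1)}-\frac{N\,g^{\mu\nu}}{(N+1)(\xi^2)^{N+1}}\right].
$$

Inverting the transform, with $\Phi_{N+1}=s\Phi_N/[16\pi^2N(N-1)]$, gives

$$
I^{\mu\nu}=\frac{2s\,\Phi_{n+2}}{(n+1)(n+3)}\left[\left(-g^{\mu\nu}+\frac{P^\mu P^\nu}{s}\right)+\frac{n}{n+2}\frac{P^\mu P^\nu}{s}\right]. \tag{2.12}
$$

**The sum.** States with $n$ bosons therefore contribute

$$
\rho_T^{(n)}=\rho_\kappa\,\frac{3\,c_n\,(y/2)^n}{(n+1)(n+3)\,n!\,(n+1)!},\qquad\rho_L^{(n)}=\frac{n}{n+2}\,\rho_T^{(n)}. \tag{2.13}
$$

For $n=1$ this gives $\rho_T^{(1)}=\tfrac34\rho_\kappa y$, which agrees with the independent calculation of section 2.1. Adding all multiplicities,

$$
\rho_T=\rho_0+\rho_\kappa S_T(y),\qquad\rho_L=\rho_\kappa S_L(y), \tag{2.14}
$$

with

$$
\begin{aligned}
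S_T(y)&=\frac{3y}{4}+\sum_{n\ge2}\frac{(n+6)\,y^n}{n(n+3)(n+1)!}\\
&=2\int_0^y\frac{e^t-1}{t}\,dt-\frac{2(e^y-1-y)}{y}-\frac{(y-1)e^y+1}{y^3}+\frac1{2y}+\frac13-\frac y8,
\end{aligned} \tag{2.15}
$$

$$
S_L(y)=\frac y4+\sum_{n\ge2}\frac{(n+6)\,y^n}{(n+3)!}=\frac{y+3}{y^3}\left(e^y-1-y-\frac{y^2}{2}\right)-\frac12-\frac y{24}. \tag{2.16}
$$

Both series have positive terms and converge for all $y$. Both behave as $e^y/y^2$ at large $y$.

### 2.3 Arbitrary Higgs couplings

One might try to reduce these rates by adding vertices $Z'f\bar fh^k$ to eq. (2.1). For each doublet, this replaces $O^a$ by $F(R)\,O^a$, with $F(1)=1$. Isospin-singlet and flavor-changing additions do not interfere with this term in the total rate, so they can only increase it.

Let $F_1=F'(1)$ and $F_2=F''(1)$. Then $c_1=8+F_1^2$. The Hessian of $FO^a$ has three parts:

- a radial component $F_2O^a$;
- mixed components $(F_1-1)D_iO^a$, where $D$ is the derivative on the unit sphere;
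- angular components $D_iD_jO^a+F_1O^a\delta_{ij}$.

Summed over $a$, we have $|DO|^2=8$, $O\cdot D^2O=-8$ and $|DDO|^2=48$. The last value follows from $A^{(2)}_{00}=64$. Therefore

$$
2c_2=F_2^2+16(F_1-1)^2+48-16F_1+3F_1^2 .
$$

Dropping the non-negative terms with $n\ge3$ in eq. (2.13) gives

$$
S_T\ge\frac{3y}{4}+\frac{2y^2}{15}+\frac{y(45+19y)}{480}F_1^2-\frac{y^2}{10}F_1 .
$$

Minimizing over $F_1$, we obtain a floor valid for every $F$:

$$
S_T\ \ge\ \frac{3y}{4}+\frac{2y^2}{15}-\frac{6y^3}{5(45+19y)}. \tag{2.17}
$$

Bosonic vertices do not help either. In the high-energy limit, the usual mixing-induced $Z'WW$ and $Z'Zh$ couplings produce states without fermions and add to the width. A $Z'WW$ coupling of full SM strength would cancel the growth in eq. (2.7). However, it gives $\Gamma_{WW}\simeq\kappa^2M^5/192\pi m_W^4$ [16], which exceeds $M$ above 0.53 TeV.

## 3 Experimental constraints

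### 3.1 Relic Density

The Majorana vertex is $2g_\chi\gamma^\mu\gamma^5$. The spin-summed DM tensor has transverse trace $4(s-4m_\chi^2)$ and longitudinal component $8m_\chi^2$. The corresponding parts of the propagator are $1/(s-M^2)$ and $1/M^2$. Contracting with eq. (2.3) gives, in the center-of-mass frame,

$$
\sigma v_{\rm rel}=8g_\chi^2\left[\frac{(s-4m_\chi^2)\,\rho_T(s)}{(s-M^2)^2+M^2\Gamma_{Z'}^2}+\frac{2m_\chi^2\,\rho_L(s)}{M^4}\right]. \tag{3.1}
$$

As a check, the top pair contributes $\rho_L\simeq3g_Z^2m_t^2/32\pi s$. This gives $\sigma v_{t\bar t}=3g_Z^2g_\chi^2m_t^2/8\pi M^4$, the helicity-suppressed s-wave term of [3].

The multi-boson channels add an s-wave term with no fermion mass suppression:

$$
\sigma v_{\rm rel}\big|_{v_{\rm rel}\to0}=\frac{4\kappa^2g_\chi^2m_\chi^2}{\pi M^4}\;S_L\!\left(\frac{m_\chi^2}{2\pi^2v^2}\right). \tag{3.2}
$$

Its ratio to the top contribution is $\tfrac{32}{3}c_W^4(m_\chi/m_t)^2S_L$. This is about 56 at $m_\chi=1$ TeV and about 2100 at 2 TeV.

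For $m_\chi=1$ TeV $\ll M$ and $\langle v_{\rm rel}^2\rangle=0.24$, the new term is already 1.2 times the whole p-wave rate. Two-body relic density contours are thus unreliable for TeV-scale DM. Away from the pole, the present-day annihilation rate of such DM is comparable to the rate at freeze-out.

### 3.2 Direct Detection

The new channels are closed at nuclear energies, so the tree-level spin-dependent cross section of [3] is unchanged. Our exclusion uses neither this cross section nor the relic density. It therefore holds for any halo model and any cosmological history.

### 3.3 Colliders

Invisible decays can only increase the width, so $\Gamma_{Z'}/M\ge\rho_T(M^2)$ for every $m_\chi$ and $g_\chi$. Table 1 evaluates the expressions of section 2.

| $M$ [TeV] | 2 | 3 | 4 | 5 | 5.9 | 7 |
|---|---|---|---|---|---|---|
| Two-body decays only | 0.030 | 0.030 | 0.030 | 0.030 | 0.030 | 0.030 |
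| Adding one $W$, bound (2.7) | 0.043 | 0.063 | 0.091 | 0.13 | 0.17 | 0.22 |
| Any Higgs couplings, bound (2.17) | 0.048 | 0.077 | 0.12 | 0.20 | 0.29 | 0.45 |
| All multiplicities, eq. (2.15) | 0.049 | 0.084 | 0.17 | 0.45 | 1.5 | 12 |

**Table 1.** The tree-level ratio $\Gamma_{\rm SM}/M$. The last two rows use the high-energy limit.

Above 2.4 TeV, most visible decays contain at least one boson. All rows that include emission increase with $M$, which gives the following upper limits:

$$
\begin{array}{lll}
\Gamma_{Z'}/M\le0.1: & M\le3.3\ {\rm TeV} & (3.6\ {\rm TeV\ for\ any}\ F),\\
\Gamma_{Z'}/M\le1: & M\le5.6\ {\rm TeV} & (9.2\ {\rm TeV\ for\ any}\ F).
\end{array} \tag{3.3}
$$

We have not computed finite boson mass corrections for $n\ge2$. Their effect on the limits is restricted in two ways. Halving $S_T$ would move the value 5.6 TeV by less than 0.5 TeV. Also, eq. (2.7), which keeps the $W$ mass, gives by itself $M\le4.3$ TeV for a 10% width.

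We now turn to the lower limit. LEP excludes $M\lesssim1.8$ TeV through off-shell exchange, independently of invisible decays [3, 17].

At the LHC, the resonant dilepton rate is $c_uw_u(M)+c_dw_d(M)$, where the $w_q$ are positive parton luminosities. The standard sequential benchmark has $c_u=2.43\times10^{-3}$, $c_d=3.13\times10^{-3}$ and a relative width of 0.0297 [5]. The new channels leave the production and dilepton couplings unchanged, so $c_{u,d}$ scale as $1/\Gamma_{Z'}$. Every point with $\Gamma_{Z'}/M\le0.1$ therefore has

$$
c_u\ge7.2\times10^{-4},\qquad c_d\ge9.3\times10^{-4}. \tag{3.4}
$$

This is at least 0.91 times the signal of a $Z'_\psi$ of equal mass, for which $c_u=c_d=7.9\times10^{-4}$. CMS excludes the $Z'_\psi$ up to 5.1 TeV [5], far above the first line of eq. (3.3).

The $Z'_\psi$ is much narrower, so we check the margin with the ATLAS 13 TeV search [18], which covers widths up to 10%. It excludes vector triplet couplings $|g_f|>0.07$ at 3 TeV and $|g_f|>0.23$ at 4 TeV. Using $c_u=c_d=g_f^2/96$ [19], the limits are $5.1\times10^{-5}$ and $5.5\times10^{-4}$.

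The signal (3.4) exceeds the 3 TeV limit by a factor of 14, and the margin is larger at lower masses. Logarithmic interpolation gives factors of about 7 at 3.3 TeV and 3 at 3.6 TeV. Broadening the resonance to 10% weakens the ATLAS limit by a factor of 3.6 at 250 GeV, where the background is large, and by only 1.3 at 6 TeV. These margins do not yet include the three times larger data set of [5].

The narrow-width range in eq. (3.3) is thus excluded. This step is a comparison with published limits, not a new fit. As in the searches themselves, interference with the Drell–Yan background is neglected.

### 3.4 Perturbativity

The unitarity condition imposed in [3] comes from $\chi\chi\to Z'Z'$ and disappears as $g_\chi\to0$. The multi-boson channels give a condition independent of $g_\chi$.

Consider a right-handed fermion pair annihilating into a left-handed pair and $n\ge1$ bosons. In the high-energy limit, the initial fermions couple only through the conserved current $J^Y$. Chirality conservation then leaves a single diagram, s-channel $Z'$ exchange with angular momentum one.

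Take the normalized superposition of right-handed pairs that couples to the $Z'$. Its two-body spectral function is $\rho_R=8g_Z^2s_W^4/24\pi=3.14\times10^{-3}$. Away from the pole, the tree-level transition probability must satisfy

$$
\frac{4s^2\rho_R\,\rho_\kappa S_T(y)}{(M^2-s)^2}\le1,\qquad\text{that is,}\qquad S_T(y)\le3.05\times10^3\left(\frac{M^2}{s}-1\right)^2. \tag{3.5}
$$

For $M=10$, 30 and 100 TeV, this fails at $\sqrt s\simeq7.6$, 9.3 and 10.5 TeV respectively. In each case the model violates tree-level unitarity before its mediator can be produced. The resonant relic density solutions, with $2m_\chi\simeq M$, then lie outside its range of validity.

## 4 Results

### 4.1 The sequential portal

For all values of $m_\chi$ and $g_\chi$, the parameter space of eq. (2.1) divides as follows.

**(i)** Points with $\Gamma_{Z'}/M\le0.1$ are excluded. They require $M\le3.3$ TeV, where the dilepton signal is too large. This is the width range of the generic ATLAS limits [18], and the validity criterion adopted in [2]. The exclusion persists for arbitrary $Z'f\bar fh^k$ couplings.

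**(ii)** Points with $M\gtrsim5.6$ TeV have a tree-level width larger than the mass. This covers the whole region $M>5.9$ TeV that the two-body analysis leaves open. At low energies the Lagrangian can still represent a contact interaction, but it no longer describes a weakly coupled mediator.

**(iii)** The remaining points have $1.8\ {\rm TeV}\lesssim M\lesssim5.6$ TeV and $\Gamma_{Z'}/M>0.1$. We do not claim to exclude these broad states. Testing them requires a fit to the full dilepton spectrum.

These are tree-level statements, at the same order as the analysis of [3]. Loop corrections are also governed by $y$, so large entries in table 1 should not be read as precise predictions. They show that the perturbative treatment, on which the viability of these points rested, has failed.

### 4.2 Gauge-invariant completions

The rates of section 2 can be cancelled by adding partner vectors near the $Z'$ mass [6]. We now bound $M$ in such theories, allowing any number of new vectors and any dark sector.

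Consider a renormalizable gauge theory with three properties:

- Electroweak symmetry is broken by doublets, and all gauge bosons have integer isospin.
- SM fermions do not mix with new fermions.
- Each heavy $SU(2)_L$ triplet with zero hypercharge, of mass $M_k$, couples to all left-handed doublets with a common strength $g_k$.

The neutral mass matrix is $\mathcal M_0^2+\delta$, where the two terms come from singlet and doublet vacuum expectation values. Each is a Gram matrix and hence positive semidefinite. There is no cross term, because the generators map the two kinds of expectation value to states of integer and half-integer isospin.

Let $z$ be the unit eigenvector describing the $Z'$. Call $u_0$ its component along the SM field $W^3$, and $u_k$ its components along the neutral members of the heavy triplets. Only these fields distinguish the two members of a doublet. Sequential couplings thus require

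$$
g\,c_W=g\,u_0+\sum_kg_ku_k. \tag{4.1}
$$

Set $\eta=z^T\delta z\ge0$. The eigenvalue equation gives $\sum_kM_k^2u_k^2\le M^2-\eta$.

Since $\mathcal M_0^2$ annihilates $W^3$, it also gives $M^2u_0=(\delta z)_0$. Positivity of $\delta$ then implies $|u_0|\le m_W\sqrt\eta/M^2$. Here we used $\delta_{00}=g^2v^2/4$, which equals $m_W^2$ up to relative corrections of order $v^2/M_k^2$.

Two applications of the Cauchy–Schwarz inequality to eq. (4.1) yield

$$
g\,c_W\le\frac{g\,m_W}{M^2}\sqrt\eta+\left(\sum_k\frac{g_k^2}{M_k^2}\right)^{1/2}\sqrt{M^2-\eta}\ \le\ M\left(\frac{g^2m_W^2}{M^4}+\sum_k\frac{g_k^2}{M_k^2}\right)^{1/2}.
$$

The sum on the right is measurable. For $m_W^2\ll s\ll M_k^2$, the charged-current amplitude is proportional to $g^2/s-\sum_kg_k^2/M_k^2$. This defines the oblique parameter $\mathsf W$ [20, 21], and we obtain

$$
\mathsf W\equiv\frac{m_W^2}{g^2}\sum_k\frac{g_k^2}{M_k^2}\ \ge\ \frac{m_W^2}{M^2}\left(c_W^2-\frac{m_W^2}{M^2}\right). \tag{4.2}
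$$

Neither the invisible width nor a mass degeneracy enters this inequality. For comparison, a degenerate sequential copy of the electroweak bosons has $\mathsf W=m_W^2/M^2$, within 30% of the bound.

CMS measured $\mathsf W=-1.2^{+0.5}_{-0.6}\times10^{-4}$ in the lepton plus missing momentum channel [22]. This applies when the triplets are heavy compared with the transverse masses in the fit. Lighter triplets would contribute resonantly to the same spectrum and need a separate analysis.

We approximate the likelihood by a Gaussian of width $0.6\times10^{-4}$ and use a flat prior on $\mathsf W\ge0$. This gives $\mathsf W<0.63\times10^{-4}$ at 95% credibility. For $M\gg m_Z$, eq. (4.2) then implies

$$
M\gtrsim8.9\ {\rm TeV}. \tag{4.3}
$$

This number benefits from the negative central value. Centering the likelihood at zero gives $\mathsf W<1.2\times10^{-4}$ and $M\gtrsim6.5$ TeV. Both values exceed the 5.9 TeV resonance limit, and both hold for every $g_\chi$.

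## 5 Conclusions

We have computed the decay and annihilation rates of the dark sequential $Z'$ portal into a fermion pair and any number of electroweak bosons. In the high-energy limit they are given by eqs. (2.14)–(2.16), and they dominate once the available energy exceeds about 2.4 TeV.

These channels change the status of the model. A mediator heavy enough to escape dilepton searches cannot be narrow, and the portal is excluded for $\Gamma_{Z'}/M_{Z'}\le0.1$ at all DM masses and couplings. Above the present nominal LHC limit, the tree-level width of the minimal model exceeds its mass.

A viable narrow sequential mediator needs additional states. In universal gauge completions with heavy triplets, charged-current data place it above 6.5–8.9 TeV, however large its invisible width. The relic density of such models has to be computed with the partner vectors included.
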